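\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A short proof of the profiniteness of volume]
 {A short proof of the profiniteness of higher rank volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E40, 20E18}
\keywords{profinite rigidity, volume, congruence subgroup property}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
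\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Kammeyer, Kionke, and K\"ohl proved that profinitely isomorphic irreducible higher rank lattices with the congruence subgroup property have equal covolume. We give a short proof that avoids adelic superrigidity. The profinite completion has an intrinsic volume, and the covolume of the lattice is inversely proportional to it.
\end{abstract}

\maketitle

\section{Introduction}

The profinite completion $\widehat{\Gamma}$ of a finitely generated group $\Gamma$ records its finite quotients. If $\Gamma$ is a lattice in a semisimple Lie group, one would like to know whether $\widehat{\Gamma}$ also records the covolume. For hyperbolic $3$-manifolds this is \cite[Question~7.4]{Reid}, and a positive answer follows from the rigidity theorem in Xu's recent preprint \cite{Xu}. In higher rank, non-isomorphic lattices can have isomorphic completions \cite{Aka}. Kammeyer, Kionke, and K\"ohl showed that the covolume is nevertheless determined.

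\begin{theorem}[{\cite[Theorem~1.2]{KKK}}] \label{thm:same}
Let $G$ be a connected semisimple Lie group of real rank at least two that has finite center and no compact factors. If two irreducible lattices $\Gamma, \Delta \le G$ have CSP* and $\widehat{\Gamma} \cong \widehat{\Delta}$, then $\mu(G/\Gamma) = \mu(G/\Delta)$ for every Haar measure $\mu$ on $G$.
\end{theorem}

Here CSP* is the precise form of the congruence subgroup property recalled in Definition~\ref{def:csp}. It is expected to hold for all such lattices and is known for the non-uniform ones; see \cite{PR:survey} and the summary in \cite[Section~2]{KKK}. The general form of the result compares lattices in different groups and allows $p$-adic factors. It requires a normalization of Haar measure, which is based on the \emph{Killing measure} $\mu^\dagger$ recalled in Section~\ref{sec:measures}.

\begin{definition}[{\cite[Definitions~1.5 and~1.6]{KKK}}] \label{def:measure}
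An \emph{algebraically simply-connected semisimple Lie group} is a finite product $G = \prod_\alpha \bG_\alpha(k_\alpha)$, where $\bG_\alpha$ is a simply-connected absolutely almost simple group over a local field $k_\alpha$ of characteristic zero. Its \emph{rank} is $\sum_\alpha \rk_{k_\alpha} \bG_\alpha$, and its \emph{renormalized Killing measure} is
\[
  \mu^\diamond = \delta \cdot \Bigl( \prod_{k_\alpha \text{ archimedean}} c_\alpha^{-1} \Bigr) \cdot \mu^\dagger .
\]
The constant $c_\alpha$ is the Killing volume of the compact real form of $\bG_\alpha$. We set $\delta = 2$ if every $k_\alpha$ is archimedean and $\pi_1 G \neq 1$, and $\delta = 1$ otherwise.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{KKK}}] \label{thm:main}
Let $\Gamma \le G$ and $\Delta \le H$ be irreducible lattices with CSP* in algebraically simply-connected semisimple Lie groups that have rank at least two and no compact factors. If $\widehat{\Gamma} \cong \widehat{\Delta}$, then $\mu^\diamond(G/\Gamma) = \mu^\diamond(H/\Delta)$.
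\end{theorem}

The purpose of this article is to give a simpler proof of both theorems. The key step in \cite{KKK} turns an isomorphism $\widehat{\Gamma} \cong \widehat{\Delta}$ into an isomorphism of group schemes over adele rings. This takes Margulis superrigidity, the adelic superrigidity theorems \cite[Theorems~3.2 and~3.4]{KK} derived from it, and their $S$-arithmetic extension \cite[Appendix~A]{KKK}. But a Haar measure is determined near the identity, so nothing has to be extended. We check directly that \emph{every} isomorphism between the relevant compact open adelic groups preserves Killing measure: on an open subgroup it is a product of $p$-adic isomorphisms, and these have Jacobian one. Hence $\widehat{\Gamma}$ has an intrinsic volume, and we obtain a formula
\begin{equation} \label{eq:formula}
  \mu^\diamond(G/\Gamma) = \frac{\kappa(\widehat{\Gamma})}{\vol(\widehat{\Gamma})}
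\end{equation}
with an explicit constant $\kappa(\widehat{\Gamma})$ that also depends only on $\widehat{\Gamma}$.

This formula concerns a single lattice, and its validity depends only on the commensurability class. So the congruence hulls and the matched chains of subgroups in \cite{KKK} are no longer needed. We also replace the calculation of measurable cohomology through relative Lie algebra cohomology and compact duals in \cite[Theorem~2.2]{KKK} by an application of Levi's theorem.

The remaining inputs are shared with \cite{KKK} and are stated where they are needed: arithmeticity, strong approximation, the values of the Tamagawa number and of the metaplectic kernel, and Perlis's theorem on arithmetic equivalence. The idea of combining them by means of the Killing measure is due to the authors of \cite{KKK}, but we assume no result proved in that paper. Recovering $p$-adic Lie algebras from $\widehat{\Gamma}$ goes back to Aka \cite{Aka} and was developed by Kammeyer \cite{Kammeyer}. The closest precursor of our argument is the work of Kammeyer, Kionke, Raimbault, and Sauer \cite[Lemma~2.2 and Proposition~2.4]{KKRS}, who obtain virtual isomorphisms one prime at a time and then compare Killing forms. To compare volumes we need a single open subgroup that works for all primes. We find it by killing homomorphisms to the center, a device that also appears in \cite[Theorem~3.4]{KK}.

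Section~\ref{sec:csp} determines the order of the congruence kernel, Section~\ref{sec:measures} constructs $\vol$ and $\kappa$, and Section~\ref{sec:main} proves \eqref{eq:formula} and the two theorems. Appendix~\ref{app:residual} treats an additional case. The proof of Theorem~\ref{thm:same} in \cite{KKK} starts from finite index subgroups that meet the center trivially. These exist only for residually finite lattices, and in a nonlinear group $G$ there are other lattices \cite{Deligne}. We cover those by an argument of Deligne.

\section{The order of the congruence kernel} \label{sec:csp}

A \emph{triple} $(k, \bG, S)$ consists of a number field $k$, a simply-connected absolutely almost simple $k$-group $\bG$, and a finite set $S$ of places of $k$ that contains the set $V_\infty$ of infinite places. We write $\bbA_k$ for the adele ring and $\bbA_{k,V}$ for the adeles with the places in $V$ omitted.

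Let $\Gamma \le G$ be as in Theorem~\ref{thm:main}. Margulis arithmeticity \cite[Theorem~IX.1.11 and the remarks on pp.~291 and~294]{Margulis} provides a triple $(k,\bG,S)$ and an identification
\[
  \prod_{v \in S} \bG(k_v) = G \times G_c
\]
such that $\Gamma$ is commensurable with the image in $G$ of the $S$-arithmetic group $\bG(\mathcal{O}_{k,S})$. Here $G_c$ is the product of the compact real factors, and the identification is given on each factor by an isomorphism of local fields and one of algebraic groups. In particular, $\bG$ is isotropic at the finite places in $S$. We regard $\bG(k)$ as a subgroup of $G$. The archimedean factors are connected \cite[Proposition~7.6]{PlR}, and the complex and the compact ones are topologically simply-connected.

The group $\Gamma$ is finitely generated \cite[Theorem~5.11]{PlR}, and $\bG(k)$ is dense in $\bG(\bbA_{k,S})$ by strong approximation \cite[Theorem~7.12]{PlR}. So for each compact open subgroup $U \le \bG(\bbA_{k,S})$, the congruence subgroup $\Lambda = \bG(k) \cap U$ gives an exact sequence
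\begin{equation} \label{eq:kernel}
  1 \longrightarrow C \longrightarrow \widehat{\Lambda} \longrightarrow U \longrightarrow 1 .
\end{equation}
The group $C$ does not depend on $U$ and is called the \emph{congruence kernel}.

For a locally compact second countable group $X$, let $H^2(X)$ be the group of classes of topological central extensions of $X$ by $I = \bbR/\bbZ$. Equivalently, it is the second measurable cohomology group with coefficients in $I$. For a finite set $V$ of places, the \emph{metaplectic kernel} is
\[
  M(V) = \ker \bigl( H^2(\bG(\bbA_{k,V})) \longrightarrow H^2(\bG(k)) \bigr),
\]
where $\bG(k)$ is discrete.

\begin{definition}[{\cite[Definition~2.3]{KKK}}] \label{def:csp}
The lattice $\Gamma$ \emph{has CSP*} if
\begin{enumerate}
\item $C$ is finite and $|C| = |M(S)|$, and
\item \label{it:U} Conjecture~(U) of \cite{PR} holds for $\bG$ in case $\bG$ is a special unitary group over a noncommutative division algebra with an involution of the second kind.
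\end{enumerate}
\end{definition}

For $\Gamma \le G$ as in Theorem~\ref{thm:same}, let $G_0$ be the algebraically simply-connected group with archimedean factors that has the same real Lie algebra as $G$. Both $G$ and $G_0$ are finite coverings of $\Ad G$. Let $\Gamma_0 \le G_0$ be the preimage of $\Ad \Gamma$. Then CSP* for $\Gamma$ means CSP* for $\Gamma_0$.

Condition~\eqref{it:U} serves only as the hypothesis of the following theorem of Prasad and Rapinchuk \cite{PR}; see also \cite[Theorem~3]{PR:survey}.

\begin{theorem} \label{thm:PR}
Assume condition~\eqref{it:U}. The order of $M(\emptyset)$ is the number of roots of unity in $k$. The group $M(V)$ is trivial if $V$ contains a finite place at which $\bG$ is isotropic, or a real place $v$ with $\pi_1 \bG(k_v) \neq 1$.
\end{theorem}

To pass between $M(\emptyset)$ and $M(V_\infty)$ we use a standard fact, whose short proof we include.

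\begin{lemma} \label{lem:levi}
Let $X$ be a connected semisimple real Lie group and let $Y$ be locally compact and second countable. Then $H^2(X) \cong \Hom(\pi_1 X, I)$, and inflation is an isomorphism $H^2(X) \oplus H^2(Y) \to H^2(X \times Y)$.
\end{lemma}

\begin{proof}
A central extension $E$ of $X$ by $I$ is a Lie group. Its Lie algebra splits by Levi's theorem, and uniquely so because the Lie algebra of $X$ is perfect. Hence the universal covering $\widetilde{X} \to X$ has a unique lift to $E$. The lift restricts to a character of $\pi_1 X$, and $E$ is the pushout of $\widetilde{X}$ along this character. This proves the first claim.

Restriction to the two factors is left inverse to inflation. So it remains to show that an extension $E$ of $X \times Y$ that splits over $X$ is inflated from $Y$. The preimage $X \times I$ of $X$ is normal in $E$, hence so is its commutator subgroup $X$. Then $E$ is inflated from the extension $E/X$ of $Y$.
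\end{proof}

Let $m(k,S)$ be the number of roots of unity in $k$ if $S = V_\infty$, and let $m(k,S) = 1$ otherwise.

\begin{corollary} \label{cor:order}
For $\Gamma \le G$ as in Theorem~\ref{thm:main}, we have $\delta \, |C| = m(k,S)$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:PR} and use $|C| = |M(S)|$. If $S \neq V_\infty$, all three numbers are $1$. If $S = V_\infty$ and $\pi_1 G \neq 1$, then $\pi_1 \bG(k_v) \neq 1$ at a real place $v$, so $|C| = 1$ and $\delta = 2 = m(k,S)$. If $S = V_\infty$ and $\pi_1 G = 1$, then $\delta = 1$, and Lemma~\ref{lem:levi} with $X = G \times G_c$ and $Y = \bG(\bbA_{k,S})$ gives $M(S) \cong M(\emptyset)$.
\end{proof}

\section{Measures on profinite groups} \label{sec:measures}

Let $K$ be a local field of characteristic zero with its normalized absolute value. We use Lebesgue measure on $\bbR$, twice Lebesgue measure on $\bbC$, and otherwise the Haar measure for which the valuation ring has mass one. Let $\fg$ be the Lie algebra of a semisimple $K$-group $\bG$, with Killing form $B$ and basis $e_1, \dots, e_d$. Let $\omega$ be the left invariant form on $\bG$ that extends $e_1^* \wedge \dots \wedge e_d^*$. The \emph{Killing measures} on $\fg$ and on $\bG(K)$ are
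\[
  |\det B(e_i,e_j)|^{1/2} \, dx_1 \cdots dx_d
  \qquad \text{and} \qquad
  \mu^\dagger = |\det B(e_i,e_j)|^{1/2} \, |\omega| .
\]
They do not depend on the basis. On finite products and on adelic groups, $\mu^\dagger$ denotes the product measure.

For a triple $(k,\bG,S)$ with $d = \dim \bG$, we may use the same $k$-basis at all places. The determinants then cancel by the product formula. So $\mu^\dagger$ on $\bG(\bbA_k)$ is the absolutely convergent product $\prod_v |\omega|_v$. By definition this is $|d_k|^{d/2}$ times the Tamagawa measure, where $d_k$ is the discriminant of $k$. The Tamagawa number of a simply-connected semisimple group is one \cite{Kottwitz, Chernousov}, which means
\begin{equation} \label{eq:tamagawa}
  \mu^\dagger \bigl( \bG(\bbA_k)/\bG(k) \bigr) = |d_k|^{d/2} .
\end{equation}

We now show that at the finite places, Killing measure depends only on the topological group. Homomorphisms of topological groups are always understood to be continuous.

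\begin{lemma} \label{lem:local}
Let $X = \prod_i \bG_i(K_i)$ and $Y = \prod_j \bH_j(L_j)$ be finite products, where the $\bG_i$ and $\bH_j$ are absolutely almost simple groups over finite extensions $K_i$ and $L_j$ of $\bbQ_p$. Let $f$ be an isomorphism from a compact open subgroup of $X$ onto one of $Y$. Then $f$ preserves $\mu^\dagger$. Moreover, the factors can be matched so that corresponding fields are $\bbQ_p$-isomorphic and corresponding groups have the same absolute type.
\end{lemma}

\begin{proof}
Homomorphisms of Lie groups over $\bbQ_p$ are analytic \cite[Part~II, Chapter~V, \S 9]{Serre}. So we get an isomorphism $df \colon \bigoplus_i \fg_i \to \bigoplus_j \fh_j$ of Lie algebras over $\bbQ_p$. If $\mathfrak{a}$ is a nonzero ideal on the left, then some $[\fg_i, \mathfrak{a}] \subseteq \mathfrak{a}$ is a nonzero $K_i$-ideal of $\fg_i$, hence equals $\fg_i$. Thus the summands are the minimal ideals, and $df$ matches each $\fg_i$ with some $\fh_j$.

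The field $K_i$ is the \emph{centroid} of $\fg_i$, meaning the ring of $\bbQ_p$-linear endomorphisms $A$ that commute with $\ad \fg_i$ (compare \cite[Chapter~X]{Jacobson}). Indeed, for $\lambda \in K_i$ we have $A(\lambda [x,y]) = [\lambda x, Ay] = \lambda A[x,y]$. Since brackets span $\fg_i$, the map $A$ is $K_i$-linear, and it is a scalar because the adjoint representation is absolutely irreducible. Conjugation by $df$ therefore defines a $\bbQ_p$-isomorphism $\sigma \colon K_i \to L_j$ for which $df|_{\fg_i}$ is $\sigma$-semilinear.

It follows that $df$ takes a $K_i$-basis to an $L_j$-basis and applies $\sigma$ to the structure constants, hence also to $\det B$. So the absolute types agree. As $\sigma$ preserves the absolute value and the Haar measure, $df$ preserves Killing measure. Near zero we have $f \circ \exp = \exp \circ \, df$, and $\exp$ preserves measure because its Jacobian has absolute value one there. So $f$ preserves $\mu^\dagger$ near the identity, and hence everywhere.
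\end{proof}

\begin{definition} \label{def:chart}
A \emph{chart} of a profinite group $P$ consists of a triple $(k,\bG,S)$ and an isomorphism $\iota$ from an open subgroup $W \le P$ onto a compact open subgroup of $\bG(\bbA_{k,S})$. Given a chart, we set
\[
  \vol(P) = [P:W] \, \mu^\dagger(\iota(W))
  \qquad \text{and} \qquad
  \kappa(P) = m(k,S) \, |d_k|^{d/2} \, c^{-r} .
\]
Here $d = \dim \bG$, $r = |V_\infty|$, and $c$ is the Killing volume of the compact simply-connected Lie group of the same absolute type as $\bG$.
\end{definition}

Restricting a chart to a smaller open subgroup changes neither number. The next proposition is our replacement for adelic superrigidity.

\begin{proposition} \label{prop:intrinsic}
Let $P$ be a topologically finitely generated profinite group. Then all charts of $P$ give the same values of $\vol(P)$ and $\kappa(P)$.
\end{proposition}

\begin{proof}
Consider two charts with triples $(k,\bG,S)$ and $(l,\bH,T)$. For each prime number $p$, set
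\[
  X_p = \prod_{v \mid p, \ v \notin S} \bG(k_v)
  \qquad \text{and} \qquad
  Y_p = \prod_{w \mid p, \ w \notin T} \bH(l_w) .
\]
After restriction, the charts have a common domain, which the first chart identifies with a product $U = \prod_p U_p$ of compact open subgroups $U_p \le X_p$. The second chart becomes an open embedding $\varphi \colon U \to \bH(\bbA_{l,T})$ with components $\varphi_q \colon U \to Y_q$.

For $p \neq q$, the group $\varphi_q(U_p)$ is both virtually pro-$p$ and virtually pro-$q$, so it is finite. It is normal in the open subgroup $\varphi_q(U)$ of $Y_q$, so its centralizer is open. Hence it acts trivially on the Lie algebra of $Y_q$ and lies in $\prod_w Z(\bH)(l_w)$. In particular, it is abelian of exponent dividing the order $n$ of the center $Z(\bH)$, and $n$ does not depend on $p$ or $q$.

Let $U' \le U$ be the closed subgroup generated by all commutators and all $n$-th powers. It is open because $U$ is topologically finitely generated. It equals $\prod_p U_p'$, where $U_p' \le U_p$ is defined in the same way. We have just seen that $\varphi_q(U_p') = 1$ for $p \neq q$. By continuity, $\varphi|_{U'}$ is therefore the product of the open embeddings $\varphi_p \colon U_p' \to Y_p$. Lemma~\ref{lem:local} gives
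\[
  \mu^\dagger(\varphi(U')) = \prod_p \mu^\dagger(\varphi_p(U_p')) = \prod_p \mu^\dagger(U_p') = \mu^\dagger(U'),
\]
so the two values of $\vol(P)$ agree.

The lemma also shows that $\bG$ and $\bH$ have the same absolute type, hence the same $d$ and $c$. It further matches the places $v \notin S$ with the places $w \notin T$ so that $k_v \cong l_w$ over $\bbQ_p$. Thus almost every prime has the same residue degrees in $k$ as in $l$. By Perlis's theorem \cite[Theorem~1]{Perlis}, two such fields have the same degree, discriminant, and signature, and they have isomorphic unit groups, hence equally many roots of unity. Finally, $S$ has no finite place if and only if $\sum_{v \mid p, \, v \notin S} [k_v : \bbQ_p] = [k : \bbQ]$ for every $p$. This holds for $(k,S)$ if and only if it holds for $(l,T)$. So $m(k,S) = m(l,T)$, and the two values of $\kappa(P)$ agree.
\end{proof}

An open subgroup $Q$ of such a group $P$ has a chart if and only if $P$ does. In that case
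\begin{equation} \label{eq:index}
  \vol(P) = [P:Q] \vol(Q) \qquad \text{and} \qquad \kappa(P) = \kappa(Q) .
\end{equation}

\section{Proof of the main theorem} \label{sec:main}

\begin{theorem} \label{thm:formula}
Let $\Gamma \le G$ be as in Theorem~\ref{thm:main}. Then $\widehat{\Gamma}$ has a chart, and $\mu^\diamond(G/\Gamma) = \kappa(\widehat{\Gamma}) / \vol(\widehat{\Gamma})$.
\end{theorem}

\begin{proof}
By \eqref{eq:index}, passing to a subgroup of finite index multiplies both sides by the index. So we may assume that $\Gamma = \bG(k) \cap U$ is a congruence subgroup. Since $C$ is finite, some open subgroup of $\widehat{\Gamma}$ meets it trivially. On this subgroup the map $\widehat{\Gamma} \to U$ of \eqref{eq:kernel} is a chart, and it gives
\[
  \vol(\widehat{\Gamma}) = |C| \, \mu^\dagger(U) .
\]

Let $\mathcal{F} \subseteq G$ be a Borel fundamental domain for $\Gamma$. By strong approximation, each coset of $\bG(k)$ in $\bG(\bbA_k)$ meets $G \times G_c \times U$, and it does so in a single coset of $\Gamma$. So, as in \cite[\S 4.2]{Ono}, the set $\mathcal{F} \times G_c \times U$ is a fundamental domain for $\bG(k)$. If $G_c$ has $s$ factors, then \eqref{eq:tamagawa} reads
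\[
  \mu^\dagger(G/\Gamma) \, c^{s} \, \mu^\dagger(U) = |d_k|^{d/2} .
\]
The group $G$ has $r-s$ archimedean factors, so $\mu^\diamond = \delta \, c^{s-r} \mu^\dagger$. Together with Corollary~\ref{cor:order}, we obtain
\[
  \mu^\diamond(G/\Gamma) \vol(\widehat{\Gamma}) = \delta \, |C| \, |d_k|^{d/2} \, c^{-r} = \kappa(\widehat{\Gamma}) . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:intrinsic}, the right hand side in Theorem~\ref{thm:formula} depends only on the isomorphism class of $\widehat{\Gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Suppose first that $\Gamma$ and $\Delta$ are residually finite, as is the case whenever $G$ is linear. Let $\Gamma_0 \le G_0$ be as in Section~\ref{sec:csp}. Scale $\mu$ so that it has the same pushforward to $\Ad G$ as the measure $\mu^\diamond$ on $G_0$. A lattice in $G$ or $G_0$ that meets the center trivially then has the same covolume as its image in $\Ad G$. By residual finiteness, there are finite index subgroups $\Lambda \le \Gamma$ and $\Lambda_0 \le \Gamma_0$ that map isomorphically onto the same subgroup of $\Ad G$. Theorem~\ref{thm:formula} gives
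\[
  \mu(G/\Lambda) = \mu^\diamond(G_0/\Lambda_0) = \kappa(\widehat{\Lambda}) / \vol(\widehat{\Lambda}) .
\]
So $\mu(G/\Gamma) = \kappa(\widehat{\Gamma}) / \vol(\widehat{\Gamma})$ by \eqref{eq:index}. The same formula holds for $\Delta$, and the covolumes agree.

In general, Proposition~\ref{prop:residual} shows that the intersection of all finite index subgroups is the same subgroup $R \le Z(G)$ for $\Gamma$ and for $\Delta$. Dividing $G$, $\Gamma$, and $\Delta$ by $R$ makes the lattices residually finite. It changes neither the quotient spaces, nor the profinite completions, nor the condition CSP*.
\end{proof}

\begin{remark}[\emph{On the role of superrigidity}]
The rank assumption entered only through arithmeticity, which is already needed to formulate CSP*. Once the lattices are known to be $S$-arithmetic, our proof uses no form of superrigidity. If $C$ is not known to be finite, Proposition~\ref{prop:intrinsic} still applies to the congruence completion $U$, but another argument is needed to recover $U$ from $\widehat{\Gamma}$. This is the situation of the additional result \cite[Theorem~1.4]{KKK} on octonionic hyperbolic congruence manifolds, which we do not reprove.
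\end{remark}

\appendix

\section{Lattices that are not residually finite} \label{app:residual}

This appendix is needed only for Theorem~\ref{thm:same}, and only if $G$ is not linear. The argument is essentially Deligne's \cite{Deligne}; see also \cite{Hill}. We derive the form we need from Theorem~\ref{thm:PR}.

Let $\widetilde{G}$ be the common universal covering of $G$ and $G_0$. The kernel $\pi$ of $\widetilde{G} \to G_0$ is the product of the fundamental groups $\pi_\alpha$ of the factors of $G_0$. Each $\pi_\alpha$ is trivial, of order two, or infinite cyclic \cite{Adams}. So there is a unique character $\varepsilon \colon \pi \to I$ that has order two on every nontrivial $\pi_\alpha$.

\begin{proposition} \label{prop:residual}
Let $\Gamma \le G$ be as in Theorem~\ref{thm:same}. The intersection $R$ of all finite index subgroups of $\Gamma$ is the image of $\ker \varepsilon$ in $G$. In particular, $R$ is central and does not depend on $\Gamma$.
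\end{proposition}

\begin{proof}
Let $(k,\bG,S)$ be the triple of $\Gamma_0$, so that $S = V_\infty$. Choose a torsion-free arithmetic subgroup $\Lambda \le \bG(k) \le G_0$, with preimage $\widetilde{\Lambda} \le \widetilde{G}$. Let $\Lambda'$ and $F$ be the images of $\widetilde{\Lambda}$ and $\pi$ in $G$. Since $\Lambda$ meets the center of $G_0$ trivially, $\Lambda'$ is a central extension of $\Lambda$ by the finite group $F$. It is commensurable with $\Gamma$, so $R$ is also the intersection of the finite index subgroups of $\Lambda'$. As $\Lambda$ is residually finite, we have $R \le F$.

We may thus assume $\pi \neq 1$. Theorem~\ref{thm:PR} and CSP* then give $C = 1$ and $|M(\emptyset)| = 2$. By Lemma~\ref{lem:levi},
\[
  H^2(\bG(\bbA_k)) = \Hom(\pi, I) \oplus H^2(\bG(\bbA_{k,S})) .
\]
Let $v$ be a real place with $\pi_1 \bG(k_v) \neq 1$. The nonzero class in $M(\emptyset)$ does not vanish on $\bG(k_v)$, since otherwise the same lemma would show that it is inflated from $M(\{v\}) = 0$. So its first component is $\varepsilon$. Consequently, a character $\chi$ of $\pi$ lies in $\{0, \varepsilon\}$ if and only if the associated extension $E_\chi$ of $G_0$ satisfies
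\begin{equation} \label{eq:star}
  E_\chi |_{\bG(k)} \text{ is the restriction of a class in } H^2(\bG(\bbA_{k,S})) .
\end{equation}
Now let $\chi$ be a character of $F$, viewed also as a character of $\pi$. We show that $\chi(R) = 0$ if and only if \eqref{eq:star} holds. Then $R$ and the image of $\ker \varepsilon$ are annihilated by the same characters of $F$, so they are equal.

Assume \eqref{eq:star}. Every class in $H^2(\bG(\bbA_{k,S}))$ vanishes on some compact open subgroup $U$. Indeed, the extension over a compact open subgroup $U_0$ is a compact group, so it has a finite dimensional unitary representation in which $t \in I$ acts by $e^{2\pi i t}$. The induced projective representation of the profinite group $U_0$ has an open kernel $U$, and over $U$ the representation gives a retraction onto $I$. Hence $E_\chi$ splits over $\Lambda \cap U$. Composing the natural map $\Lambda' \to E_\chi$ with the resulting retraction extends $\chi$ to a character of a finite index subgroup of $\Lambda'$. Its image is finitely generated abelian, hence residually finite. So $\chi(R) = 0$.

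Conversely, assume $\chi(R) = 0$. Some finite index subgroup of $\Lambda'$ meets $F$ exactly in $R$. So the finite covering $\widetilde{G}/\ker(\chi|_\pi) \to G_0$ splits over a finite index subgroup $\Lambda_1 \le \Lambda$. Since $C = 1$, we have $\Lambda_1 = \bG(k) \cap U$ and $\widehat{\Lambda_1} = U$ for some compact open subgroup $U$. The preimage $D$ of $\bG(k)$ in the covering commensurates the lifted copy of $\Lambda_1$. Completing $D$ with respect to the finite index subgroups of this copy gives a locally compact group $\overline{D} = D \cdot U$ in which $U$ is open. The map $D \to \bG(k)$ extends to $\overline{D} \to \bG(\bbA_{k,S})$ and is the identity on $U$. The extended map is onto by strong approximation. Because $\bG(k) \cap U = \Lambda_1$, its kernel is still the central subgroup $\pi/\ker(\chi|_\pi)$. Its pushout along $\chi$ is a class as required in \eqref{eq:star}.
\end{proof}

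\begin{thebibliography}{99}

\bibitem{Adams} J. Adams, \emph{Nonlinear covers of real groups}, Int. Math. Res. Not. (2004), no.~75, 4031--4047.

\bibitem{Aka} M. Aka, \emph{Arithmetic groups with isomorphic finite quotients}, J. Algebra \textbf{352} (2012), 322--340.

\bibitem{Chernousov} V. I. Chernousov, \emph{The Hasse principle for groups of type $E_8$}, Soviet Math. Dokl. \textbf{39} (1989), 592--596.

\bibitem{Deligne} P. Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{287} (1978), A203--A208.

\bibitem{Hill} R. Hill, \emph{Non-residually finite extensions of arithmetic groups}, arXiv:1807.11449.

\bibitem{Jacobson} N. Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem{Kammeyer} H. Kammeyer, \emph{Profinite commensurability of $S$-arithmetic groups}, Acta Arith. \textbf{197} (2021), 311--330.

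\bibitem{KK} H. Kammeyer and S. Kionke, \emph{Adelic superrigidity and profinitely solitary lattices}, Pacific J. Math. \textbf{313} (2021), 137--158.

\bibitem{KKK} H. Kammeyer, S. Kionke, and R. K\"ohl, \emph{Profiniteness of higher rank volume}, arXiv:2412.13056.

\bibitem{KKRS} H. Kammeyer, S. Kionke, J. Raimbault, and R. Sauer, \emph{Profinite invariants of arithmetic groups}, Forum Math. Sigma \textbf{8} (2020), e54.

\bibitem{Kottwitz} R. E. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. (2) \textbf{127} (1988), 629--646.

\bibitem{Margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.

\bibitem{Ono} T. Ono, \emph{On algebraic groups and discontinuous groups}, Nagoya Math. J. \textbf{27} (1966), 279--322.

\bibitem{Perlis} R. Perlis, \emph{On the equation $\zeta_K(s) = \zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977), 342--360.

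\bibitem{PlR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, Boston, 1994.

\bibitem{PR} G. Prasad and A. S. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{84} (1996), 91--187.

\bibitem{PR:survey} G. Prasad and A. S. Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Bass, Milnor and Serre}, arXiv:0809.1622.

\bibitem{Reid} A. W. Reid, \emph{Profinite rigidity}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018), Vol.~II, World Scientific, 2018.

\bibitem{Serre} J.-P. Serre, \emph{Lie algebras and Lie groups}, Lecture Notes in Mathematics, vol.~1500, Springer, Berlin, 1992.

\bibitem{Xu} X. Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb{C})$}, arXiv:2608.07350.

\end{thebibliography}

\end{document}
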